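\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\HH{{\cal H}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\diam{{\rm diam}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf Boundary Harnack Principle for Truncated Stable Processes\\ in Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Song proved that the boundary Harnack principle for a truncated symmetric $\alpha$-stable process holds in bounded convex domains and can fail without convexity. We determine the open sets in which the scale invariant principle holds. The criterion is an eigenvalue bound for the intersections of the set with unit balls, and it requires no regularity of the boundary. For a $\kappa$-fat set it says that these intersections are uniformly fat, and for a $C^1$ set it becomes a condition on the unit normals. The principle holds above every graph with Lipschitz constant less than one. We show that it can fail for Lipschitz constant one, that it fails in annuli with a small hole, and that for rough sets its validity can depend on $\alpha$.
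\end{abstract}

\noindent {\bf Running Title:} Boundary Harnack Principle

\section{Introduction}

The boundary Harnack principle for symmetric stable processes is now known in full generality. It was proved for Lipschitz domains in \cite{B}, for $\kappa$-fat open sets in \cite{SW}, and for all open sets in \cite{BKK1}. It has since been extended to large classes of L\'evy processes (\cite{KSV}, \cite{GK}) and of Markov processes on metric measure spaces (\cite{BKK2}, \cite{CC}). In \cite{CW}, a necessary and sufficient condition for the scale invariant principle was given in terms of Green functions. All of these results require that the intensities of jumps from two nearby points to a distant point be comparable.

This requirement is violated when the jumps have bounded size. The basic example is the truncated symmetric $\alpha$-stable process, with L\'evy density $c|x|^{-d-\alpha}1_{\{|x|<1\}}$. Kim and Song \cite[Theorem 5.12]{KS1} proved the scale invariant boundary Harnack principle for this process in bounded convex domains, for functions vanishing on the complement. They also found a non-convex domain in which it fails. In \cite{KS2} they showed that it survives in bounded roughly connected $\kappa$-fat open sets if only Green functions are compared. The obstruction is discussed further in \cite[Example 5.14]{BKK2} and \cite[Remark 1.8]{CC}. As far as we know, beyond the convex case there has been no description of the sets in which the principle holds.

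The purpose of this paper is to give such a description. Write $D_z:=D\cap B(z,1)$ for the part of an open set $D$ from which the process can jump to $z$. Let $\lambda(U)$ be the principal Dirichlet eigenvalue of the fractional Laplacian in $U$. Our main result is Theorem \ref{t:main}. It says that the scale invariant boundary Harnack principle, with the mean exit time as the decay rate, holds in $D$ \emph{if and only if} there is a constant $K$ such that
\[
\lambda\big(D_z\cap B(x,K\rho)\big)\le K\rho^{-\alpha}
\quad\mbox{whenever } x,z\in D \mbox{ and } 0<\rho:=\dist(x,D_z)<1/K .
\]
Nothing is assumed about the open set $D$. The same condition always implies the principle in the form used in \cite{KS1}, which compares two harmonic functions. It is equivalent to that form if $D$ is bounded, connected or $\kappa$-fat.

For sets with some regularity the criterion is elementary. A $\kappa$-fat set satisfies the principle exactly when the sets $D_z$, $z\in D$, are uniformly fat (Theorem \ref{t:fat}). This contains the theorem of \cite{KS1}, and it covers the region above any graph with Lipschitz constant less than $1$, a bound which is sharp. For a bounded $C^1$ set with outward normal $n$, the principle holds if $Q+n(Q)\notin\overline D$ for all $Q\in\partial D$ and fails if $Q+n(Q)\in D$ for some $Q$. Corollary \ref{c:C1} also settles the borderline case. For general sets the criterion must depend on $\alpha$ (Example \ref{x:alpha}). We do not characterize the weaker principle in which the constant may depend on the radius; Example \ref{x:ann} shows that it is a different property.

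The proof proceeds as follows. We first show that the long jumps affect a harmonic function only through the fraction of its lifetime that the killed process spends in a unit ball $B(z,1)$. Sufficiency is then proved by a covering argument, which charges the time spent outside this ball to the time spent inside it. For necessity we have to exclude the possibility that the fraction is essentially constant but very small. This is done by applying the maximum principle at a scale chosen by two successive selections.

We allow every dimension $d\ge1$ and every symmetric L\'evy density comparable to the truncated stable one. The letters $c,c_0,c_1$ stand for positive constants, and $c$ may change at each occurrence. They depend only on $d$, $\alpha$, the constant $\Lambda$ in \eqref{e:j} and the parameters in the hypotheses of the statement being proved. We write $f\asymp g$ if $c^{-1}g\le f\le cg$, and $\|f\|:=\sup|f|$. All functions are Borel.

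\section{Truncated Stable Processes and Mean Exit Times}

Fix $d\ge1$, $\alpha\in(0,2)$, $\Lambda\ge1$ and an even function $j$ with
\begin{equation}\label{e:j}
\Lambda^{-1}|x|^{-d-\alpha}1_{\{|x|<1\}}\le j(x)\le \Lambda|x|^{-d-\alpha}1_{\{|x|<1\}} .
\end{equation}
Let $Y=(Y_t,\P_x)$ be the L\'evy process with exponent $\psi(\xi)=\int(1-\cos\xi\cdot x)j(x)dx$. Since $\psi(\xi)\ge c|\xi|^\alpha$ for $|\xi|\ge1$, it has transition densities. For a bounded open set $U$ put
\[
\tau_U:=\inf\{t\ge0:Y_t\notin U\},\qquad G_Uf(x):=\E_x\int_0^{\tau_U}f(Y_t)dt,\qquad s_U:=G_U1 .
\]
The function $G_Uf$ vanishes off $U$, and it vanishes everywhere if $f=0$ a.e. By symmetry, $\int G_Uf=\int fs_U$. A function $u:\R^d\to[0,\infty)$ is \emph{regular harmonic} in $U$ if $u(x)=\E_xu(Y_{\tau_U})$ for $x\in U$. It is then regular harmonic in each open subset of $U$. If $f\ge0$ vanishes on $\overline U$, the L\'evy system formula gives
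\begin{equation}\label{e:IW}
\E_xf(Y_{\tau_U})=\int G_U[j(z-\cdot)](x)\,f(z)\,dz,\qquad x\in U .
\end{equation}

Let $\phi$ be a fixed smooth function with $0\le\phi\le1$, $\phi(0)=0$ and $\phi=1$ off $B(0,1)$. The generator of $Y$ maps $\phi((\cdot-x)/t)$ to a function bounded by $ct^{-\alpha}$. As in \cite[Lemma 5.1]{KS1}, Dynkin's formula therefore yields
\begin{equation}\label{e:esc}
\P_x\big(Y_{\tau_U}\notin B(x,t)\big)\le c_0t^{-\alpha}s_U(x),\qquad x\in U,\ t>0 .
\end{equation}
In the rest of this section and in Section 3 we assume that $0<r\le1/20$. We have
\begin{equation}\label{e:tau}
s_{B(x,r)}(x)\ge cr^\alpha,\qquad\mbox{and}\qquad \|s_U\|\le cr^\alpha\ \mbox{ if } U\subset B(x_0,r).
\end{equation}
The first bound follows from \eqref{e:esc}. The second holds because jumps longer than $2r$ occur at rate at least $cr^{-\alpha}$. The strong Markov property at the exit time from $U\cap B(x,t)$ and \eqref{e:esc} give, for bounded $f\ge0$ and $x\in U$,
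\begin{equation}\label{e:loc}
G_Uf(x)\le G_{U\cap B(x,t)}f(x)+c_0t^{-\alpha}\|G_Uf\|\,s_{U\cap B(x,t)}(x).
\end{equation}
In particular,
\begin{equation}\label{e:dbl}
s_U(x)\le\big(1+c_0t^{-\alpha}\|s_U\|\big)\,s_{U\cap B(x,t)}(x).
\end{equation}
If $U\subset B(x_0,r)$ and $t\ge cr$, the factor in \eqref{e:dbl} is bounded by a constant.

For a bounded open set $U$ define
\[
\lambda(U):=\inf\Big\{\iint\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dx\,dy:\ f\in C_c^\infty(U),\ \int f^2=1\Big\},
\qquad\lambda(\emptyset):=\infty .
\]
This quantity decreases as $U$ grows, and $\lambda(B(x,t))=ct^{-\alpha}$. One may think of $\lambda(U)^{-1/\alpha}$ as an inradius that disregards obstacles of small capacity; see \cite{MS} and \cite{BT} for results of this kind, which we shall not need. Keeping only $x\in U$, $y\notin U$ in the double integral, we see that
\begin{equation}\label{e:FK}
\lambda(U)\ge c|U|^{-\alpha/d}.
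\end{equation}
The norm of $G_U$ on $L^2(U)$ is the reciprocal of the same infimum with the kernel $\frac12j(x-y)$ (see \cite[Section 4.4]{FOT}). If $U\subset B(x_0,r)$, the two infima are comparable, because the regions $|x-y|\ge1$ and $\frac12<|x-y|<1$ each contribute a fixed positive constant to the double integral above. Since the norm of $G_U$ is at most $\|s_U\|$, we obtain
\begin{equation}\label{e:eig}
\int s_U\le \frac{c\,|U|}{\lambda(U)},\qquad \|s_U\|\ge\frac c{\lambda(U)},\qquad U\subset B(x_0,r).
\end{equation}

\section{Harmonic Functions and Occupation Times in Small Sets}

The first three results of this section are variants of known estimates; compare \cite{BKK1}, \cite{BKK2}, \cite{GK} and \cite[Theorem 5.6]{KS1}. We include short proofs, since we need them for all open sets and all kernels satisfying \eqref{e:j}. The use of a weight in the first proof is a standard device, found for instance in \cite{CS}.

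\begin{lemma}\label{l:sup}
Let $a\ge0$, and let $u\ge0$ be a bounded function such that $u(x)\le\E_xu(Y_{\tau_{B(x,t)}})+at^\alpha$ whenever $B(x,t)\subset B(x_0,r)$. Then
\[
u(x_0)\le c\,r^\alpha\Big(a+\int\frac{u(z)\,dz}{(r+|z-x_0|)^{d+\alpha}}\Big).
\]
\end{lemma}

\pf Take $x_0=0$ and let $I$ be the right hand side without the factor $c$. Put $\delta(x):=1-|x|/r$ and $m:=\sup_{B(0,r)}\delta^du$. Let $x\in B(0,r)$ and $t:=\theta r\delta(x)$, where $\theta\le1/4$. By \eqref{e:IW} and \eqref{e:tau}, the $\P_x$-distribution of $Y_{\tau_{B(x,t)}}$ gives $B(x,2t)^c$ mass at least $p=p(d,\alpha,\Lambda)\in(0,1)$. Its density on this set is at most
\[
ct^\alpha|z-x|^{-d-\alpha}\le c(r/t)^d\,r^\alpha(r+|z|)^{-d-\alpha}.
\]
On $B(x,2t)$ we have $\delta\ge(1-2\theta)\delta(x)$. Hence
\[
\delta(x)^du(x)\le(1-p)(1-2\theta)^{-d}m+c\theta^{-d}I .
\]
Choose $\theta$ so that the coefficient of $m$ is less than $1$. Then $u(0)\le m\le cI$. \qed

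Let $U\subset B(x_0,r)$, $0\le f\le1$ and $w:=G_Uf$. By \eqref{e:tau}, Lemma \ref{l:sup} applies to $w$ in every ball of radius $t\le1/20$, with $a=c$. Thus $\|w\|\le c_1(t^\alpha+t^{-d}\int w)$. Taking $c_1$ large and $t^\alpha=\|w\|/(2c_1)$, we get
\begin{equation}\label{e:L1}
\int G_Uf\ge c\,\|G_Uf\|^{1+d/\alpha},\qquad 0\le f\le1 .
\end{equation}

Lower bounds like the first one in the next lemma go back to \cite{Ku}; see also \cite[Section 3]{KS2}.

\begin{lemma}\label{l:low}
Let $U\subset B(x_0,r)$ be open, let $f\ge0$ be bounded, and let $u\ge0$ be regular harmonic in $U$. Then, on $U$,
\[
G_Uf\ge cr^{-d-\alpha}s_U\int fs_U,\qquad u\ge cr^{-d-\alpha}s_U\int_{B(x_0,2r)}u .
\]
\end{lemma}

\pf Put $\eps:=\Lambda^{-1}(3r)^{-d-\alpha}$, so that $j\ge\eps1_{B(0,3r)}$. Write $Y$ as the sum of a L\'evy process and an independent compound Poisson process with L\'evy density $\eps1_{B(0,3r)}$. Let $T$ be the first jump time of the latter, and let $g(x):=\E_x[\tau_U\wedge T]$. Since $B(x_0,2r)\subset B(y,3r)$ for $y\in U$, we have for $v\ge0$
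\[
\E_x[v(Y_T);T\le\tau_U]=\eps\,\E_x\int_0^{\tau_U\wedge T}\!\!\int_{B(Y_t,3r)}v(z)\,dz\,dt\ \ge\ \eps g(x)\int_{B(x_0,2r)}v ,
\]
with equality if $v$ vanishes off $U$. With $v=s_U$, the strong Markov property gives $s_U=g(1+\eps\int s_U)$, so $s_U\le cg$ by \eqref{e:tau}. For $v=G_Uf$ and for $v=u$ it gives $v(x)\ge\E_x[v(Y_T);T\le\tau_U]$. Both claims follow, since $\int G_Uf=\int fs_U$. \qed

\begin{prop}\label{p:short}
Let $\theta\in(0,1)$ and let $U\subset B(x_0,r)$ be open. Suppose that $u\ge0$ is regular harmonic in $U$ and vanishes on $B(x_0,r)\setminus U$ and off $B(x_0,\frac12)$. Then
\[
u(x)\asymp s_U(x)\int\frac{u(z)\,dz}{(r+|z-x_0|)^{d+\alpha}},\qquad x\in U\cap B(x_0,\theta r).
\]
\end{prop}

\pf Denote the integral by $I$. For the lower bound, use Lemma \ref{l:low} for the part of $I$ over $B(x_0,2r)$ and \eqref{e:IW} for the remainder.

For the upper bound we may assume that $u$ is bounded, by considering $\E_x(u\wedge n)(Y_{\tau_U})$ and letting $n\to\infty$. If $B\subset B(x_0,r)$ is a ball and $y\in B$, then
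\[
u(y)=\E_yu(Y_{\tau_{U\cap B}})\le\E_yu(Y_{\tau_B}),
\]
because $u=0$ on $B\setminus U$. Let $t:=(1-\theta)r/4$. Lemma \ref{l:sup} shows that $u\le cr^\alpha I$ on $B(x,2t)$. With $V:=U\cap B(x,t)$, we get from \eqref{e:IW} and \eqref{e:esc}
\[
u(x)\le cr^\alpha I\,\P_x\big(Y_{\tau_V}\notin B(x,t)\big)+c\,s_V(x)\int_{B(x,2t)^c}\frac{u(z)\,dz}{|z-x|^{d+\alpha}}\le c\,s_U(x)I . 
\]
\qed

We now turn to the long jumps. For $z\in\R^d$ write $B_z:=B(z,1)$ and
\[
h_{U,z}(x):=\frac{G_U1_{B_z}(x)}{s_U(x)}\in[0,1],\qquad x\in U .
\]

\begin{prop}\label{p:rep}
Let $\theta\in(0,1)$ and let $U\subset B(x_0,r)$ be open. Suppose that $u\ge0$ is regular harmonic in $U$ and vanishes on $B(x_0,r)\setminus U$. Then there is a number $a(u)\ge0$ such that
\[
\frac{u(x)}{s_U(x)}\asymp a(u)+\int_{B(x_0,1/2)^c}h_{U,z}(x)\,u(z)\,dz,\qquad x\in U\cap B(x_0,\theta r).
\]
\end{prop}

\pf Split $\E_xu(Y_{\tau_U})$ according to whether or not $Y_{\tau_U}\in B(x_0,\frac12)$. Proposition \ref{p:short} applies to the first part. For the second part use \eqref{e:IW}, noting that $j(z-y)\asymp1_{B_z}(y)$ when $y\in U$ and $|z-x_0|\ge\frac12$. \qed

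\begin{lemma}\label{l:three}
Let $U\subset B(x_0,r)$ be open and let $z\in\R^d$. If one of the following holds with some $\kappa\in(0,1)$, then the other two hold with some $\kappa'(\kappa,d,\alpha,\Lambda)\in(0,1)$ in place of $\kappa$:
\[
{\rm(a)}\ \ \lambda(U\cap B_z)\le\kappa^{-1}r^{-\alpha};\qquad
{\rm(b)}\ \ \|G_U1_{B_z}\|\ge\kappa r^\alpha;\qquad
{\rm(c)}\ \int_{B(z,1-\kappa r)}s_U\ge\kappa r^{d+\alpha}.
\]
\end{lemma}

\pf Since $G_U1_{B_z}\ge s_{U\cap B_z}$, (a) implies (b) by \eqref{e:eig}.

If (b) holds, then $\int_{B_z}s_U=\int G_U1_{B_z}\ge cr^{d+\alpha}$ by \eqref{e:L1}. For $\delta\in(0,1)$, the shell $B_z\setminus B(z,1-\delta r)$ meets $B(x_0,r)$ in a set of measure at most $c\delta r^d$. By \eqref{e:tau} it contributes at most $c\delta r^{d+\alpha}$ to this integral. Taking $\delta$ small, we get (c).

Finally, $s_U\le c\,s_{U\cap B_z}$ on $B(z,1-\kappa r)$ by \eqref{e:dbl}. So (c) gives $\int s_{U\cap B_z}\ge cr^{d+\alpha}$, and (a) follows from \eqref{e:eig}. \qed

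\begin{lemma}\label{l:two}
Let $0<\theta<\theta'<1$, $\kappa\in(0,1)$ and $z\in\R^d$, and let $U\subset B(x_0,r)$ be open. Suppose that either $U\cap B_z\cap B(x_0,\theta'r)=\emptyset$ or $\lambda(U\cap B_z)\le\kappa^{-1}r^{-\alpha}$. Then
\[
h_{U,z}(x)\le c\,h_{U,z}(y),\qquad x,y\in U\cap B(x_0,\theta r).
\]
\end{lemma}

\pf In the first case $G_U1_{B_z}$ is regular harmonic in $U':=U\cap B(x_0,\theta'r)$. By Proposition \ref{p:short} it is comparable on $U\cap B(x_0,\theta r)$ to a multiple of $s_{U'}$, and $s_{U'}\asymp s_U$ there by \eqref{e:dbl}. In the second case Lemmas \ref{l:three} and \ref{l:low} give $c\le h_{U,z}\le1$ on $U$. \qed

If $U=B(x_0,r)$, $\theta=\frac12$ and $\theta'=\frac34$, one of the two cases always occurs with a fixed $\kappa$. Indeed, in the absence of the first, $U\cap B_z$ contains a ball of radius $r/8$. Thus Proposition \ref{p:rep} and \eqref{e:tau} yield the Harnack inequality, which for the truncated stable process is due to \cite{KS1}.

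\begin{corollary}\label{c:har}
If $u\ge0$ is regular harmonic in $B(x_0,r)$, then $u(x)\le c\,u(y)$ for $x,y\in B(x_0,r/2)$.
\end{corollary}

The last lemma of this section says that if the process starts in $\overline{B_z}$ and lives for a relatively long time, then it spends a definite part of that time in $B_z$.

\begin{lemma}\label{l:pen}
For every $\gamma>0$ there is $N=N(\gamma,d,\alpha,\Lambda)$ such that, for all open $U\subset B(x_0,r)$ and all $z\in\R^d$,
\[
s_U\le\gamma\|s_U\|+N\,G_U1_{B_z}\qquad\mbox{on }\overline{B_z}.
\]
\end{lemma}

\pf Let $\sigma:=\|s_U\|^{1/\alpha}$, which is bounded by a constant. Fix $y\in\overline{B_z}$ and a unit vector $e$ with $z=y+|z-y|e$. Let $\theta\in(0,\frac1{10})$ and $n\ge1$ be chosen later, with $\theta$ small enough that $\theta\sigma\le1/20$. For $0\le i\le n$ put
\[
t_i:=\theta^{i+1}\sigma,\qquad A_i:=B(y+4t_ie,t_i).
\]
Set $N:=1+c_0\theta^{-(n+1)\alpha}$ and $f:=(s_U-NG_U1_{B_z})^+$. Then $f\le\sigma^\alpha$. If $x\in A_i$, then $B(x,t_i)\subset B_z$, so $f(x)=0$ by \eqref{e:dbl}.

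Let $1\le i\le n$, $V:=B(y,2t_i)$ and $x\in B(y,t_i)$. Since $f=(G_U(1-N1_{B_z}))^+$, the strong Markov property gives
\[
f(x)\le s_V(x)+\E_xf(Y_{\tau_V}).
\]
By \eqref{e:IW}, \eqref{e:esc} and \eqref{e:tau},
\[
s_V(x)\le c\theta^\alpha\sigma^\alpha,\qquad \P_x(Y_{\tau_V}\in A_i)\ge p,\qquad \P_x\big(Y_{\tau_V}\notin B(y,t_{i-1})\big)\le c\theta^\alpha,
\]
where $p\in(0,1)$ and $c$ depend only on $d,\alpha,\Lambda$. Hence the numbers $a_i:=\sup_{B(y,t_i)}f$ satisfy $a_i\le(1-p)a_{i-1}+c\theta^\alpha\sigma^\alpha$. It follows that
\[
f(y)\le a_n\le\big((1-p)^n+c\theta^\alpha/p\big)\sigma^\alpha .
\]
Now choose $n$ large and $\theta$ small. \qed

\section{Boundary Harnack Principle in Arbitrary Open Sets}

From now on $D$ is a nonempty proper open subset of $\R^d$, and
\[
D(x,r):=D\cap B(x,r),\qquad D_z:=D\cap B_z,\qquad\rho_z(x):=\dist(x,D_z),
\]
with $\rho_z=\infty$ if $D_z$ is empty. We also fix an open set $S\supset D$. Let $\HH(x,r)$ be the class of nonnegative functions which are regular harmonic in $D(x,r)$ and vanish on $B(x,r)\setminus D$ and on $S^c$. The choice $S=D$ is the setting of \cite[Theorem 5.12]{KS1}. The choice $S=\R^d$ is that of \cite{B} and \cite{SW}, where the functions vanish only locally.

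\begin{defn}\label{d:bhp}\rm
We say that {\bf(BHP)} holds if there are $M>1$, $C\ge1$ and $R>0$ such that, for all $Q\in\partial D$, $r\in(0,R)$ and $u,v\in\HH(Q,Mr)$,
\begin{equation}\label{e:bhp}
u(x)v(y)\le C\,u(y)v(x),\qquad x,y\in D(Q,r).
\end{equation}
We say that {\bf(BHP$^*$)} holds if the same is true with $v:=s_{D(Q,Mr)}$. We say that {\bf(F)} holds if there is $K\ge2$ such that
\[
\lambda\big(D_z\cap B(x,K\rho_z(x))\big)\le K\rho_z(x)^{-\alpha}
\qquad\mbox{for all } z\in S,\ x\in D \mbox{ with } 0<\rho_z(x)<1/K .
\]
\end{defn}

Clearly (BHP$^*$) implies (BHP). We shall pass through an intermediate condition.

\medskip\noindent{\bf(H)} There are $M\ge2$, $C\ge1$ and $R\in(0,\frac1{20M}]$ such that, for all $z\in S$, $x_0\in\overline D$ and $r\in(0,R)$,
\[
h_{U,z}(x)\le C\,h_{U,z}(y),\qquad x,y\in D(x_0,r),\quad\mbox{where } U:=D(x_0,Mr).
\]

\begin{lemma}\label{l:H}
Conditions {\rm(H)} and {\rm(BHP$^*$)} are equivalent.
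\end{lemma}

\pf Proposition \ref{p:rep} shows that (H) implies (BHP$^*$), because the integral there extends only over $z\in S$.

Assume (BHP$^*$) with the constant $M$. Put $M':=3M+2$ and $U:=D(x_0,M'r)$, where $x_0\in\overline D$ and $r$ is small. We claim that
\begin{equation}\label{e:any}
u(x)s_U(y)\le c\,u(y)s_U(x),\qquad u\in\HH(x_0,M'r),\quad x,y\in D(x_0,r).
\end{equation}
If $B(x_0,2r)\subset D$, this follows from Corollary \ref{c:har} and \eqref{e:tau}. Otherwise there is $Q\in\partial D\cap B(x_0,2r)$. Then $u\in\HH(Q,3Mr)$ and $D(x_0,r)\subset D(Q,3r)$. Moreover $s_U\asymp s_{D(Q,3Mr)}$ on $D(Q,3r)$ by \eqref{e:dbl}. So \eqref{e:any} follows from (BHP$^*$).

Let $z\in S$. If $|z-x_0|<\frac12$, then $h_{U,z}\equiv1$. Otherwise, for small $\eps$, the function $u_\eps(x):=\P_x(Y_{\tau_U}\in B(z,\eps))$ belongs to $\HH(x_0,M'r)$. By \eqref{e:IW},
\[
u_\eps(x)\asymp\int_{B(z,\eps)}G_U1_{B_{z'}}(x)\,dz',\qquad x\in U .
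\]
The integrand is continuous in $z'$, since $G_U$ does not charge spheres. Insert $u_\eps$ in \eqref{e:any}, divide by $\eps^d$ and let $\eps\to0$. This gives (H) with $M'$ in place of $M$. \qed

\begin{prop}\label{p:suff}
Condition {\rm(F)} implies {\rm(H)}, with $M=6K+4$.
\end{prop}

\pf Fix $z\in S$ and write $\rho:=\rho_z$.

\emph{Step 1.} Let $y\in D$ with $0<K\rho(y)\le1/20$, and put $W_y:=D(y,K\rho(y))$. By (F) and Lemma \ref{l:three}, there is a constant $\delta>0$ such that the set $F_y:=W_y\cap B(z,1-\delta\rho(y))$ satisfies $\int_{F_y}s_{W_y}\ge c\rho(y)^{d+\alpha}$. Lemma \ref{l:low} then gives
\begin{equation}\label{e:W}
s_{W_y}\le c\,G_{W_y}1_{F_y}.
\end{equation}
We claim that, for every bounded open set $U$ with $W_y\subset U\subset D$,
\begin{equation}\label{e:charge}
G_U1_{B(y,\rho(y)/2)}\le c\,G_U1_{F_y}.
\end{equation}
Let $A$ be the closure of $B(y,\rho(y)/2)$. Put $\zeta_0:=0$ and
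\[
\sigma_n:=\inf\{t\ge\zeta_{n-1}:Y_t\in A\},\qquad\zeta_n:=\inf\{t\ge\sigma_n:Y_t\notin W_y\},\qquad n\ge1 .
\]
If $\sigma_n<\tau_U$, then $Y_{\sigma_n}\in W_y$ and $\zeta_n\le\tau_U$. If $\zeta_n<\tau_U$, then $Y_{\zeta_n}\notin B(y,K\rho(y))$. Since the paths have no oscillatory discontinuities, only finitely many $\sigma_n$ precede $\tau_U$. The corresponding disjoint intervals $[\sigma_n,\zeta_n)$ contain all times before $\tau_U$ at which $Y$ is in $A$. By the strong Markov property and \eqref{e:W},
\[
G_U1_A(x)\le\sum_n\E_x[s_{W_y}(Y_{\sigma_n});\sigma_n<\tau_U]
\le c\sum_n\E_x[G_{W_y}1_{F_y}(Y_{\sigma_n});\sigma_n<\tau_U]\le c\,G_U1_{F_y}(x).
\]

\emph{Step 2.} Let $x\in D$, and let $t>0$ satisfy $\rho(x)\le t$ and $(2K+1)t\le1/20$. Put $U:=D(x,(2K+1)t)$. We show that
\begin{equation}\label{e:occ}
s_{D(x,t)}(x)\le c\,G_U1_{B_z}(x).
\end{equation}
Let $\Omega:=\{y\in D(x,t):\rho(y)>0\}$. Then $D(x,t)\setminus\Omega\subset\overline{B_z}$. On $\Omega$ we have $\rho<2t$, and so $W_y\subset U$ for $y\in\Omega$. By Vitali's covering lemma there are countably many $y_i\in\Omega$ such that, with $\rho_i:=\rho(y_i)$, the balls $B(y_i,\rho_i/10)$ are disjoint and the balls $B(y_i,\rho_i/2)$ cover $\Omega$.

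The sets $F_{y_i}$ have bounded overlap. Indeed, let $w\in F_{y_i}$ and $\ell:=1-|w-z|$. Since $y_i\notin B_z$,
\[
\delta\rho_i<\ell\le|w-y_i|<K\rho_i .
\]
So $B(y_i,\rho_i/10)$ has radius at least $\ell/(10K)$ and lies in $B(w,(K+1)\ell/\delta)$. Comparing volumes, we get a bound for the number of such $i$. As $F_{y_i}\subset B_z$, \eqref{e:charge} gives
\[
s_{D(x,t)}(x)\le G_U1_{D(x,t)}(x)\le G_U1_{B_z}(x)+c\sum_iG_U1_{F_{y_i}}(x)\le c\,G_U1_{B_z}(x).
\]

\emph{Step 3.} Let $M:=6K+4$, $Mr\le1/20$ and $U:=D(x_0,Mr)$. If $D_z\cap B(x_0,2r)=\emptyset$, the inequality in (H) follows from Lemma \ref{l:two}. Otherwise every $x\in D(x_0,r)$ satisfies $\rho(x)\le3r$ and $D(x,3(2K+1)r)\subset U$. Then \eqref{e:occ} with $t=3r$ and \eqref{e:dbl} give
\[
G_U1_{B_z}(x)\ge c\,s_{D(x,3r)}(x)\ge c\,s_U(x).
\]
Thus $c\le h_{U,z}\le1$ on $D(x_0,r)$. \qed

Condition (H) only says that $h_{U,z}$ is essentially constant on $D(x_0,r)$. The key to the converse is that this constant cannot be small when $x_0\in D_z$.

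\begin{prop}\label{p:gap}
Suppose that {\rm(H)} holds. Then there is $\eps_0=\eps_0(M,C,d,\alpha,\Lambda)>0$ such that, for all $z\in S$, $x\in D_z$ and $r\in(0,R)$,
\[
h_{D(x,Mr),z}\ge\eps_0\qquad\mbox{on } D(x,r).
\]
\end{prop}

\pf For $k\ge0$ put
\[
r_k:=M^{1-k}r,\qquad U_k:=D(x,r_k),\qquad s_k:=s_{U_k},\qquad w_k:=G_{U_k}1_{B_z},
\]
\[
\phi_k:=w_k(x)/s_k(x)\in(0,1],\qquad\eta_k:=r_k^{-\alpha}\|s_k\| .
\]
By (H),
\begin{equation}\label{e:Hk}
C^{-1}\phi_ks_k\le w_k\le C\phi_ks_k\qquad\mbox{on } U_{k+1},
\end{equation}
so it suffices to bound $\phi_0$ from below. By \eqref{e:tau}, the $\eta_k$ are bounded above by a constant. For large $k$ we have $B(x,r_k)\subset D_z$, whence $\phi_k=1$ and $\eta_k\ge c$. In particular the sequence $(\phi_k)$ attains its minimum $\eps>0$, and it is enough to bound $\eps$ from below. Discarding the initial terms and relabeling, we may assume that
\begin{equation}\label{e:min}
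\eps=\phi_0\le\phi_k\qquad\mbox{for all } k .
\end{equation}

Now let $k$ be the first even index with $\eta_{k+2}\ge\eta_k/2$. It exists because $\eta_i$ does not tend to $0$. Then
\begin{equation}\label{e:sk}
\|s_{k+2}\|\ge\tfrac12M^{-2\alpha}\|s_k\| .
\end{equation}
For even $i<k$ we have $\eta_i\le2^{-i/2}\eta_0$, and \eqref{e:dbl} gives $s_i(x)\le(1+c_0M^{2\alpha}\eta_i)s_{i+2}(x)$. Multiplying these inequalities, we get $s_0(x)\le b\,s_k(x)$ with $b=b(M,d,\alpha,\Lambda)$. Since $w_k\le w_0$, it follows that
\begin{equation}\label{e:phik}
\phi_k\le b\eps .
\end{equation}

We estimate $\|w_{k+1}\|$ in two ways. By \eqref{e:Hk} with the index $k+1$, together with \eqref{e:min} and \eqref{e:sk},
\begin{equation}\label{e:below}
\|w_{k+1}\|\ge C^{-1}\eps\,\|s_{k+2}\|\ge\frac{\eps\,\|s_k\|}{2CM^{2\alpha}} .
\end{equation}
On the other hand, the strong Markov property at the entrance time of $\overline{B_z}$ shows that $\|w_{k+1}\|$ is the supremum of $w_{k+1}$ over $U_{k+1}\cap\overline{B_z}$. Let $\gamma:=(4C^2bM^{2\alpha})^{-1}$, and let $N$ be given by Lemma \ref{l:pen}. On $U_{k+1}\cap\overline{B_z}$, using \eqref{e:Hk}, \eqref{e:phik} and that lemma, we have
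\[
w_{k+1}\le w_k\le Cb\eps\,s_k\le Cb\eps\big(\gamma\|s_k\|+Nw_k\big)\le Cb\eps\,(\gamma+NCb\eps)\,\|s_k\| .
\]
Comparing with \eqref{e:below} gives $2\gamma\le\gamma+NCb\eps$. Hence $\eps\ge\gamma/(NCb)$. \qed

We come to the main result of the paper. To deduce anything from (BHP) one needs a function $v$ with which to compare, and it is supplied by the condition
\begin{equation}\label{e:N}
\inf_{Q\in\partial D}\diam\big(S\cap B(Q,\tfrac12)\big)>0 .
\end{equation}
This holds if $S=\R^d$ or if $D$ is connected. It also holds if $D$ is bounded, because the diameter is a positive lower semicontinuous function of $Q\in\partial D$.

\begin{thm}\label{t:main}
Let $D$ be any nonempty proper open subset of $\R^d$, and let $S\supset D$ be open. Then {\rm(BHP$^*$)} holds if and only if {\rm(F)} holds, and in that case {\rm(BHP)} holds. Under \eqref{e:N}, and in particular when $D$ is bounded or connected, the three conditions {\rm(BHP)}, {\rm(BHP$^*$)} and {\rm(F)} are equivalent.
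\end{thm}

\pf By Proposition \ref{p:suff} and Lemma \ref{l:H}, (F) implies (BHP$^*$), and hence (BHP).

Assume (BHP$^*$), so that (H) holds. Let $z\in S$ and $x\in D$ with $0<\rho:=\rho_z(x)<R/2$. Choose $x_0\in D_z$ with $|x-x_0|<2\rho$, and put $U:=D(x_0,2M\rho)$. The set $U\cap B(x,\rho)$ does not meet $B_z$. So Proposition \ref{p:gap} and \eqref{e:loc} give
\[
\eps_0\,s_U(x)\le G_U1_{B_z}(x)\le c_0\rho^{-\alpha}\|G_U1_{B_z}\|\,s_U(x).
\]
Thus $\|G_U1_{B_z}\|\ge c\rho^\alpha$, and Lemma \ref{l:three} yields $\lambda(U\cap B_z)\le c\rho^{-\alpha}$. Since $U\subset B(x,(2M+2)\rho)$, (F) holds for large $K$.

Finally assume (BHP) and \eqref{e:N}. For all sufficiently small $r$, uniformly in $Q\in\partial D$, the open set $A:=S\cap B(Q,\frac12)\setminus\overline{B(Q,Mr)}$ is nonempty. Put $U:=D(Q,Mr)$. The function $v(x):=\P_x(Y_{\tau_U}\in A)$ belongs to $\HH(Q,Mr)$. By Proposition \ref{p:short} it is comparable on $D(Q,r)$ to a positive multiple of $s_U$. Inserting it in \eqref{e:bhp} gives (BHP$^*$). \qed

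The proofs show that the constants in (BHP$^*$) and in (F) are controlled by each other and by $d,\alpha,\Lambda$. Since (F) does not involve $j$, the class of admissible sets is the same for all kernels satisfying \eqref{e:j}.

\section{Boundary Harnack Principle in Fat Open Sets}

In this section we reduce (F) to a metric condition.

\begin{defn}\label{d:fat}\rm
An open set $V$ is \emph{fat} if there are $\kappa,R>0$ such that $V\cap B(x,r)$ contains a ball of radius $\kappa r$ for all $x\in V$ and $r\in(0,R)$. It is \emph{$\alpha$-fat} if instead $\lambda(V\cap B(x,r))\le\kappa^{-1}r^{-\alpha}$ for all such $x$ and $r$. A family of sets is \emph{uniformly fat} if they are fat with the same $\kappa$ and $R$.
\end{defn}

Up to a change of constants, fat means $\kappa$-fat in the sense of \cite{SW}. Fat sets are $\alpha$-fat, and an $\alpha$-fat set $D$ satisfies \eqref{e:N} by \eqref{e:FK}. Let $\Gamma:=\{(x,z)\in D\times S:|x-z|<1\}$, and consider the following transversality condition.

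\medskip\noindent{\bf(T)} There are $\delta,R\in(0,1)$ such that, for all $(x,z)\in\Gamma$ and $r\in(0,R)$, some $y\in D(x,r)$ satisfies $|y-z|\le1-\delta r$.

\medskip
By compactness, (T) implies
\begin{equation}\label{e:Tbar}
\max\big\{1-|y-z|:\ y\in\overline D,\ |y-x|\le r\big\}\ge\delta r,\qquad(x,z)\in\overline\Gamma,\ r\in(0,R).
\end{equation}

\begin{thm}\label{t:fat}
Suppose that $D$ is $\alpha$-fat. Then {\rm(BHP)} holds if and only if {\rm(T)} holds, and in that case {\rm(BHP)} and {\rm(BHP$^*$)} hold with every $M>1$. If $D$ is fat, these conditions are equivalent to the uniform fatness of the sets $D_z$, $z\in S$.
\end{thm}

\pf Assume (BHP). By Theorem \ref{t:main} and Lemma \ref{l:H}, (H) holds. Let $(x,z)\in\Gamma$, $r\in(0,R)$ and $U:=D(x,Mr)$. Proposition \ref{p:gap}, \eqref{e:eig} and $\alpha$-fatness give, for small $r$,
\[
\|G_U1_{B_z}\|\ge\eps_0\|s_{D(x,r)}\|\ge cr^\alpha .
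\]
By Lemma \ref{l:three}, $U$ meets $B(z,1-cr)$. This is (T).

Assume (T), and let $(x,z)\in\Gamma$ and $r$ be small. Choose $y\in D(x,r/2)$ with $|y-z|\le1-\delta r/2$. Then $D(y,\delta r/2)\subset D_z\cap B(x,r)$. Hence
\begin{equation}\label{e:unif}
\lambda(D_z\cap B(x,r))\le cr^{-\alpha},
\end{equation}
and if $D$ is fat then $D_z\cap B(x,r)$ contains a ball of radius $cr$. Conversely, the center of such a ball can serve as $y$ in (T).

It remains to derive (BHP$^*$) from \eqref{e:unif} for a given $M>1$. Let $Q\in\partial D$, $z\in S$ and $U:=D(Q,Mr)$, with $r$ small. Either $D_z$ misses $B(Q,\frac{1+M}2r)$, or \eqref{e:unif} with the radius $\frac{M-1}2r$ gives $\lambda(U\cap B_z)\le cr^{-\alpha}$. Now apply Lemma \ref{l:two} and Proposition \ref{p:rep}. \qed

For large domains the hypothesis of Theorem \ref{t:fat} is itself necessary.

\begin{thm}\label{t:large}
Let $D$ be a bounded connected open set with $\diam(D)>2$. Then {\rm(BHP)} holds if and only if $D$ is $\alpha$-fat and satisfies {\rm(T)}.
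\end{thm}

\pf By Theorems \ref{t:main} and \ref{t:fat}, it suffices to show that (F) implies that $D$ is $\alpha$-fat. Every unit sphere centered in $\overline D$ meets $D$. By compactness there is $\beta\in(0,1)$ such that for each $x\in D$ we have $B(x+e,\beta)\subset D$ for some unit vector $e$.

Let $x\in D$ and let $r$ be small. By connectedness there is a unit vector $v$ with $x':=x+rv\in D$. Let $e'$ be the unit vector in the direction of $e\pm\beta v/4$, with the sign chosen so that $\pm e\cdot v\ge0$. Then $|e'-e|\le\beta/2$ and $|e'\cdot v|\ge\beta/8$. By continuity there is $t\in[1-r,1+r]$ such that $z:=x+te'$ satisfies $|z-x|+|z-x'|=2$. For small $r$ we have $z\in D$ and
\[
\big||z-x'|-|z-x|\big|=\tfrac12\big|r^2-2tr\,e'\cdot v\big|\ge\beta r/10 .
\]
So one of the points $x,x'$ lies in $D_z$, and at the other one $\beta r/20\le\rho_z\le r$. Applying (F) at the latter point, we get $\lambda(D(x,(K+1)r))\le cr^{-\alpha}$, where $c$ does not depend on $x$ or $r$. \qed

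In the next two corollaries $S=D$. The first one contains \cite[Theorem 5.12]{KS1}.

\begin{corollary}\label{c:lip}
Conditions {\rm(BHP)} and {\rm(BHP$^*$)} hold with every $M>1$ if $D$ is a bounded convex domain, or if $d\ge2$ and $D=\{(\tilde x,x_d):x_d>\varphi(\tilde x)\}$ for a function $\varphi$ with Lipschitz constant $L<1$.
\end{corollary}

\pf In both cases $D$ is fat, so we only check (T). Let $(x,z)\in\Gamma$ and $v:=z-x$. We may assume $|v|\ge\frac12$, since otherwise $y=x$ will do. If $D$ is convex or $B(x,r)\subset D$, take $y=x+rv/(2|v|)$.

In the remaining case $x_d-\varphi(\tilde x)\le2r$, so that $v_d>-L|\tilde v|-2r$. Choose a unit vector $\tilde e\in\R^{d-1}$ with $\tilde e\cdot\tilde v=|\tilde v|$, and put $e:=(\tilde e,1)/\sqrt2$. Then $y:=x+re/2\in D$, and $\sqrt2\,e\cdot v=|\tilde v|+v_d$. If $v_d\ge0$, this is at least $\frac12$. If $v_d<0$, then $|\tilde v|\ge\frac14-r$, and it is at least $(1-L)|\tilde v|-2r\ge(1-L)/8$ for small $r$. In either case $|y-z|\le|v|-cr$ for small $r$. \qed

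\begin{corollary}\label{c:C1}
Let $D$ be a bounded $C^1$ open set with outward unit normal $n$. Then {\rm(BHP)} holds if and only if there is no $Q\in\partial D$ with $(Q,Q+n(Q))\in\overline\Gamma$. In particular, it holds if $Q+n(Q)\notin\overline D$ for every $Q\in\partial D$, and it fails if $Q+n(Q)\in D$ for some $Q\in\partial D$.
\end{corollary}

\pf The set $D$ is fat. Suppose that $z:=Q+n(Q)$ satisfies $(Q,z)\in\overline\Gamma$. For $y\in\overline D$ with $|y-Q|\le r$,
\begin{equation}\label{e:tan}
1-|y-z|\le(y-Q)\cdot n(Q)\le o(r)\qquad\mbox{as } r\to0 .
\end{equation}
So \eqref{e:Tbar} fails, and hence so does (BHP).

Conversely, suppose that (T) fails. Then there are $(x_k,z_k)\in\Gamma$ and $r_k\to0$ such that $1-|y-z_k|<r_k/k$ for all $y\in D(x_k,r_k)$. This forces $|x_k-z_k|\to1$, and $B(x_k,r_k)\not\subset D$ for large $k$. Along a subsequence, $x_k\to Q\in\partial D$ and $z_k\to Q+e$ with $|e|=1$. If $e\ne n(Q)$, the unit vector $v$ in the direction of $e-n(Q)$ satisfies $v\cdot n(Q)<0<v\cdot e$. Then $y_k:=x_k+r_kv/2\in D$ for large $k$, and
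\[
1-|y_k-z_k|\ge\tfrac12r_k\,(v\cdot e-o(1)),
\]
a contradiction. Hence $e=n(Q)$ and $(Q,Q+n(Q))\in\overline\Gamma$.

For the last assertion, note that $\overline\Gamma\subset\overline D\times\overline D$, and that $\overline\Gamma$ contains every pair $(x,z)\in\overline D\times D$ with $|x-z|=1$. \qed

\section{Counterexamples}

In this section $d\ge2$, and $S=D$ except in Example \ref{x:local}.

\begin{example}\label{x:ann}\rm
Let $a>0$ and $b\ge a+1$. The annulus $D=\{a<|x|<b\}$ satisfies (BHP) if and only if $a>\frac12$.

We use Corollary \ref{c:C1}. On the outer sphere, $Q+n(Q)\notin\overline D$. On the inner sphere, $|Q+n(Q)|=|1-a|$. So $Q+n(Q)\notin\overline D$ when $a>\frac12$, and $Q+n(Q)\in D$ when $a<\frac12$. If $a=\frac12$, then $(Q,-Q)\in\overline\Gamma$, since points of the inner sphere that are not antipodal are at distance less than $1$.

Unlike in the counterexample of \cite{KS1}, only the scale invariance is lost here. Let $a\le\frac12$, and let $x,z\in\overline D$ with $|x-z|\le1$. Then $x\in\overline{D_z}$. For $|x|>a$ this is seen by moving from $x$ towards $z$, and for $|x|=a$ it holds because the inner sphere is more curved than $\partial B_z$. By compactness, $D_z\cap B(x,t)$ contains a ball whose radius depends only on $t$ and $D$. Lemma \ref{l:two} and Proposition \ref{p:rep} now give \eqref{e:bhp} for $M=2$ and each small $r$, with $C$ depending on $r$.
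\end{example}

\begin{example}\rm
The bound $L<1$ in Corollary \ref{c:lip} is sharp. After a rotation, $D=\{x:\max(x_1,x_2)>0\}$ is the region above a graph with Lipschitz constant $1$. For small $\eps>0$ let
\[
x=(-\eps,0,\dots,0),\qquad z=(0,-\sqrt{1-\eps^2},0,\dots,0).
\]
Then $(x,z)\in\overline\Gamma$. Every $y\in\overline D$ with $|y-x|\le\eps/2$ has $y_2\ge0$, and so $1-|y-z|\le\eps^2$. Thus \eqref{e:Tbar} fails, and so does (BHP). The same argument applies to the bounded L-shaped domain $D\cap(-2,2)^d$.
\end{example}

\begin{example}\rm
Let $D$ be a bounded domain with $\diam(D)>2$, and suppose that $\liminf_{r\to0}r^{-d}|D(Q,r)|=0$ for some $Q\in\partial D$, as happens at an outward cusp. By \eqref{e:FK}, $D$ is not $\alpha$-fat. So (BHP) fails by Theorem \ref{t:large}. For the stable process, by contrast, it holds in every open set \cite{BKK1}.
\end{example}

\begin{example}\label{x:local}\rm
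Let $S=\R^d$ and let $D$ be $\alpha$-fat. Then (BHP) holds if and only if $D$ is dense in $\R^d$. Indeed, a dense set clearly satisfies (T). If $D$ is not dense, some open ball in $D^c$ touches $\partial D$ at a point $Q$. Let $n(Q)$ be the unit vector pointing from $Q$ to its center. Then $(Q,Q+n(Q))\in\overline\Gamma$ and \eqref{e:tan} holds, so (T) fails. In particular, there is no bounded convex domain for which the assumption in \cite[Theorem 5.12]{KS1} that the functions vanish on all of $D^c$ can be replaced by local vanishing.
\end{example}

\begin{example}\label{x:alpha}\rm
The bounded open set $D:=(0,3)^d\setminus\bigcup_{m\ge1}\{x_1=1/m\}$ satisfies (BHP) if and only if $\alpha\le1$.

Since $D$ is dense in a cube, it satisfies (T). If $\alpha\le1$, hyperplanes have zero capacity, so their removal does not change $\lambda$. Hence $D$ is $\alpha$-fat and Theorem \ref{t:fat} applies.

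Let $\alpha>1$. If a smooth function $g$ vanishes at the ends of an interval $I$, the fractional Morrey inequality gives
\[
\int_Ig^2\le c|I|^\alpha\iint_{I\times I}\frac{(g(s)-g(s'))^2}{|s-s'|^{1+\alpha}}\,ds\,ds' .
\]
The intervals $(\frac1{m+1},\frac1m)$ which meet $(0,t)$ have length at most $2t^2$. Apply the inequality on these intervals along lines parallel to the first axis, and use $|\xi_1|^\alpha\le|\xi|^\alpha$ on the Fourier side. This gives $\lambda(D\cap\{x_1<t\})\ge ct^{-2\alpha}$ for $t\le\frac12$. For small irrational $t>0$, the points $x=(t,1,\dots,1)$ and $z=(1+2t,1,\dots,1)$ belong to $D$, and $\rho_z(x)=t$. For any fixed $K$ and all small such $t$,
\[
\lambda\big(D_z\cap B(x,Kt)\big)\ge c\,((K+1)t)^{-2\alpha}>Kt^{-\alpha}.
\]
So (F) fails, and (BHP) fails by Theorem \ref{t:main}.
\end{example}

\end{document}
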